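\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\oU}{\overline U}
\newcommand{\uU}{\underline U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\Large\bf Singular limits for systems of interacting species with fractional Laplacians: terraces of accelerating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
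\noindent
We determine how an arbitrary number of interacting species invade an empty space when they disperse by L\'evy flights. The model is a reaction-diffusion system with fractional Laplacians of possibly different orders and dissipative kinetics. It includes Lotka--Volterra competition and food chains, and in general it has no comparison principle. Under a generic nondegeneracy condition, we prove that solutions with localized initial data converge, in the long range/long time rescaling, to a terrace of equilibria separated by exponentially accelerating fronts. The terrace does not depend on the initial data. It is the unique solution of a constrained variational problem over paths with jumps, and it can be computed front by front.\\
In contrast with the scalar case, the fractional Laplacian keeps acting in the limit. We obtain explicit exponents for two competitors and for food chains of any length, in which a predator never catches up with its prey. We also show that three species in cyclic competition can generate infinitely many fronts.
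\end{abstract}

\section{Introduction}

This paper concerns $N$ species whose densities $n=(n_1,\dots,n_N)$ solve
\begin{equation}\label{S}
\begin{cases}
\p_t n_i+D_i(-\Delta)^{\al_i/2}n_i=n_i\,R_i(n),& t>0,\ x\in\R^d,\\
n_i(0,x)=n_i^0(x),& i=1,\dots,N,
\end{cases}
\end{equation}
with $d\ge1$, $D_i>0$ and $\al_i\in(0,2)$. The main example of growth rates is the Lotka--Volterra one,
\begin{equation}\label{LV}
R_i(n)=r_i-\sum_{j=1}^N a_{ij}n_j .
\end{equation}
All the species are initially localized. Which of them are found at time $t$ at distance $e^{ct}$ from the origin, and with which densities?

\medskip\noindent
For one species with logistic growth at rate $r$, Cabr\'e and Roquejoffre \cite{CR} proved that the front lies at distance $e^{rt/(d+\al)+o(t)}$. M\'el\'eard and Mirrahimi \cite{MM} obtained the exponential propagation from a singular limit, by combining the rescaling $|x|\mapsto|x|^{1/\e}$, $t\mapsto t/\e$ with a Hopf--Cole transformation. They observed that the fractional Laplacian is absent from their limit. It creates an algebraic tail at the initial time, after which each point evolves by the reaction alone. Their method has been applied to periodic media \cite{ST} and to other heavy-tailed kernels \cite{BGHP}. For scalar equations with an Allee effect we refer to \cite{ZZ}.

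\medskip\noindent
Less is known about systems. Coulon and Yangari \cite{CY} treated cooperative fractional systems, where all the components spread with one exponent. Cheng and Yuan \cite{ChY} studied a predator introduced in an environment already occupied by its prey. When competitors or predators enter an empty space together, one expects instead several successive fronts, that is, a propagating terrace in the terminology of \cite{DGM14}. For the classical Laplacian this question goes back to Shigesada and Kawasaki \cite{SK}. It was solved for two competitors by Girardin and Lam \cite{GL}, and for a predator and its prey by Ducrot, Giletti and Matano \cite{DGM19}. Liu, Liu and Lam \cite{LLL} treated three competitors, under restrictions on the coefficients, by computing the speeds one after another from Hamilton--Jacobi equations. We know of no result which determines the terrace for an arbitrary number of species, with either kind of diffusion. There are two obstacles. The system has no comparison principle, and the speed of each species depends on the whole environment created by the others, possibly including their transition layers \cite{HS}.

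\medskip\noindent
Here we solve this problem for \eqref{S}, for any $N$, when the kinetics are dissipative and nondegenerate. We prove that the terrace exists and we characterize it. The result shows that the principle observed in \cite{MM} does not extend to systems. A species which cannot grow at some place is continually reintroduced there by long jumps from the regions where it thrives. This adds a nonlocal obstacle to the limit problem and changes the exponents. Constraints of a related kind appear, under different rescalings, in selection-mutation models with heavy tails \cite{Mi,Je}.

\medskip\noindent
The proof has two main ingredients. The first one replaces the comparison principle. We combine the entropy of Volterra \cite{Goh} with a Harnack inequality, and show that exponential information on the densities at a single point forces the solution to relax to an equilibrium at that point. The second one is a causality property. Long jumps couple each front with everything that lies behind it, so the limit problem cannot be integrated from the outside inwards in an obvious way. We show that, although the logarithmic density of a species depends on the inner fronts, the place where it vanishes does not.

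We also use the half-relaxed limits of \cite{BP}, and the strict subadditivity of jump costs, as in impulse control \cite{BL}. Piecewise affine dynamics for logarithmic densities are familiar from nonspatial models with rare mutations \cite{DM,CMT,CKS}.

\section{The main results}

\subsection{Assumptions and local equilibria}

The map $R$ is smooth on $\R^N_+=[0,\infty)^N$. We assume that it is dissipative: there are positive constants $\omega_1,\dots,\omega_N$ and $\nu$ such that
\begin{equation}\label{H1}
\sum_{i=1}^N\omega_i\,(m_i-m_i')\big(R_i(m)-R_i(m')\big)\le-\nu\,|m-m'|^2,\qquad\text{for all }m,m'\in\R^N_+ .
\end{equation}
Then, for each $J\subset\{1,\dots,N\}$, there is a unique $p^J\in\R^N_+$ such that
\begin{equation}\label{pJ}
p^J_i=0\quad\text{for }i\notin J,\qquad\qquad R_i(p^J)\le0,\quad p_i^JR_i(p^J)=0\quad\text{for }i\in J.
\end{equation}
Indeed \eqref{pJ} is a strongly monotone variational inequality on a closed convex cone, see \cite[Chapter I]{KS}. The vector $p^J$ is the equilibrium reached when only the species of $J$ are available. We have $p^\emptyset=0$, and we write $p^*=p^{\{1,\dots,N\}}$. We assume that these equilibria are nondegenerate:
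\begin{equation}\label{H2}
\text{if $i\in J$ and $p_i^J=0$, then $R_i(p^J)<0$.}
\end{equation}
The next assumption only serves to keep the solutions bounded:
\begin{equation}\label{H3}
\text{every bounded subset of $\R^N_+$ lies in a box $\textstyle\prod_i[0,M_i]$ on whose face $\{m_i=M_i\}$, $R_i\le0$ for all $i$.}
\end{equation}
Finally, the initial data are continuous and satisfy
\begin{equation}\label{H4}
0\le n_i^0(x)\le C(1+|x|)^{-d-\al_i},\qquad n_i^0\not\equiv0 .
\end{equation}
In the case \eqref{LV}, condition \eqref{H1} is the classical Volterra--Lyapunov stability of the matrix $(a_{ij})$, and \eqref{H2} holds for all $r$ outside finitely many hyperplanes. Condition \eqref{H3} holds as soon as $a_{ij}\ge0$ for $i<j$, by choosing $M_1\ll M_2\ll\cdots$. This covers competition and food webs without loops. No sign is imposed on $r_i$.

\subsection{Long range/long time rescaling and the limit problem}

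As in \cite{MM}, we set
$$
n_\e(t,x)=n\Big(\frac t\e,\ |x|^{\frac1\e-1}x\Big).
$$
We write $\xi=\log|x|$ and we call $y=t/\xi$ the \emph{age} of the point $(t,x)$. The age is invariant under the rescaling. A front of age $y$ lies at distance $e^{t/y}$ from the origin, so that outer fronts are younger than inner ones. The cost for the species $i$ of a jump from $\zeta\ge0$ to $\xi>0$ is
\begin{equation}\label{cost}
k_i(\zeta,\xi)=(d+\al_i)\max(\zeta,\xi)-d\,\zeta .
\end{equation}

\begin{definition}
A \emph{lineage ending at $(t,\xi)$} consists of times $0=t_0\le t_1\le\dots\le t_m=t$ and positions $\xi_1,\dots,\xi_m>0$, with $\xi_m=\xi$. We put $\xi_0=0$. The \emph{age} of the lineage is $\max_{j\ge1}t_j/\xi_j$. Given a bounded Borel function $P$ of the age, with values in $\R^N_+$, the \emph{gain} of the lineage for the species $i$ is
$$
\cG_i=\sum_{j=1}^m\Big(\int_{t_{j-1}}^{t_j}R_i\big(P(\tau/\xi_j)\big)\,d\tau-k_i(\xi_{j-1},\xi_j)\Big).
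$$
For $y\ge0$, $V_i[P](y)$ is the supremum of $\cG_i$ over the lineages of age at most $y$ which end at $(y,1)$.
\end{definition}

\noindent
Note that $V_i[P](y)$ depends only on the values of $P$ almost everywhere in $(0,y)$. The limit problem is
\begin{equation}\label{lim}
P(y)=p^{J(y)},\qquad J(y)=\{i\ |\ V_i[P](y)\ge0\},\qquad\text{for all }y\ge0.
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{H1} and \eqref{H2}--\eqref{H4}, and let $n$ be the solution of \eqref{S}.

(i) Problem \eqref{lim} has a unique right-continuous solution $P$. It satisfies $V_i[P]\le0$ and $P_i\,V_i[P]=0$ for all $i$. It vanishes near $y=0$ and equals $p^*$ for large $y$. The set $\Sigma$ of its discontinuities is closed and at most countable.

(ii) Set $P(\infty)=p^*$. For every $y\in[0,\infty]\setminus\Sigma$,
$$
n(t,x)\longrightarrow P(y)\qquad\text{as}\quad t\to\infty\quad\text{and}\quad\frac{t}{\log(e+|x|)}\to y .
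$$

(iii) If $p_i^*>0$, then $\e\log n_{\e,i}(t,x)$ converges as $\e\to0$, locally uniformly in $\{t>0,\ |x|>1\}$, to the supremum of $\cG_i$ over all the lineages ending at $(t,\log|x|)$.
\end{theorem}

\noindent
Thus the fronts are located at $|x|=e^{t/y+o(t)}$ with $y\in\Sigma$, and between them the solution converges uniformly to equilibria. Neither the initial data nor the coefficients $D_i$ affect the terrace. From now on we write $V_i=V_i[P]$ and we call \emph{fronts} the elements of $\Sigma$. They can be computed one after another.

\begin{prop}\label{pr:alg}
(i) Let $Y\ge0$ and $p=P(Y)$. The first front after $Y$ is the smallest $y>Y$ such that $V_i(y)=0$ for some $i$ with $R_i(p)>0$. If there is no such $y$, there is no further front. In particular, $P$ stays equal to $p^*$ once it has reached this value.

(ii) If $(\omega_iR_i)_i$ is a gradient, for instance in the case \eqref{LV} with a symmetric matrix and $\omega_i=1$, then there are at most $2^N-1$ fronts.
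\end{prop}

\noindent
When fronts accumulate at some age $Y$, formula \eqref{lim} gives $P(Y)$ and the procedure starts again.

\medskip\noindent
We give an informal explanation of \eqref{lim}. A density $e^{u/\e}$ on a shell of radius $e^{\zeta/\e}$ has mass $e^{(u+d\zeta)/\e}$. The flux that it sends to a point at distance $e^{\xi/\e}$ from the origin is therefore of order $e^{(u-k_i(\zeta,\xi))/\e}$. So we expect the limit $u_i(t,\xi)$ of $\e\log n_{\e,i}$ to solve
$$
\min\Big(\p_tu_i-R_i\big(P(t/\xi)\big),\ u_i-\sup_{\zeta>0}\big[u_i(t,\zeta)-k_i(\zeta,\xi)\big]\Big)=0,\qquad u_i\le0,\qquad P_i\,u_i=0 .
$$
Through the supremum, $u_i(y,1)$ depends on the values of $P$ at ages larger than $y$, and in general it differs from $V_i(y)$. However, where a species is established, its mass exceeds all that lies behind it, and the older ages can be ignored. This is why $u_i(\cdot,1)$ and $V_i$ have the same zeros. The precise statement is Proposition \ref{pr:causal}.

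\subsection{Three examples}

The statements below are proved in Section \ref{sec:ex}.

\begin{example}[Two competitors]\label{ex:1}
Consider \eqref{LV} with $N=2$, $r_i>0$, $a_{ij}\ge0$, $a_{12}a_{21}<a_{11}a_{22}$ and \eqref{H2}. Suppose that
$$
y_1:=\frac{d+\al_1}{r_1}<\frac{d+\al_2}{r_2},\qquad s:=r_2-\frac{a_{21}r_1}{a_{11}}>0 .
$$
Then $P$ takes successively the values $0$, $(r_1/a_{11},0)$ and $p^*$, and the two fronts are
$$
y_1\qquad\text{and}\qquad y_2=y_1+\frac{d+\al_2-r_2y_1}{s}.
$$
In this case, as in \cite{MM}, only the initial tails matter.
\end{example}

\begin{example}[Food chains]\label{ex:2}
With positive coefficients and the convention $m_{N+1}=0$, let
$$
R_1=r_1-a_1m_1-e_1m_2,\qquad R_j=-\mu_j+b_jm_{j-1}-a_jm_j-e_jm_{j+1}\quad(2\le j\le N).
$$
Put $q^0=0$ and $q^j=p^{\{1,\dots,j\}}$, and suppose that $s_j:=R_j(q^{j-1})>0$ for all $j$. Then there are exactly $N$ fronts, and $P$ jumps from $q^{j-1}$ to $q^j$ at the age $y_j>y_{j-1}$ determined by
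\begin{equation}\label{chain}
s_j=\frac d{y_j}+\frac{\al_j}{y_j-y_{j-1}},\qquad y_0=0 .
\end{equation}
For a prey and a predator, the exponents $c_j=1/y_j$ satisfy
$$
c_1=\frac{r_1}{d+\al_1},\qquad (c_1-c_2)(s_2-d\,c_2)=\al_2\,c_1c_2,\qquad c_2<c_1 .
$$
The predator stays behind however large $s_2$ is, whereas with the classical Laplacian a fast predator spreads at the speed of its prey \cite{DGM19}. If the fractional Laplacian acted only at the initial time, one would find $y_2=y_1+(d+\al_2+\mu_2y_1)/s_2$, which is strictly larger than the true value.
\end{example}

\begin{example}[Infinitely many fronts]\label{ex:3}
Consider the cyclic competition of May and Leonard \cite{ML}, with indices modulo $3$:
$$
R_i=1-m_i-a\,m_{i-1}-b\,m_{i+1},\qquad 0\le a<1<b,\qquad a+b<2 .
$$
Suppose that $A=\al_2-\al_1$ and $B=\al_3-\al_1$ are positive and that $A+B<\al_1$. Let $q=(b-1)/(1-a)\in(0,1)$ and
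$$
y_1=d+\al_1,\qquad y_2=y_1+\frac A{1-a},\qquad y_{j+1}=y_j+q^{j-2}\,\frac{B+qA}{1-a}\quad(j\ge2).
$$
On $[y_j,y_{j+1})$ only the species $j$ (modulo $3$) is present, with density $1$. The fronts accumulate at $y_\infty=y_1+(A+B)/(2-a-b)$, and from that age on the three species coexist, with densities $1/(1+a+b)$.
\end{example}

\noindent
Theorem \ref{th:main} locates the fronts up to a factor $e^{o(t)}$ and does not describe their profiles. Multistable kinetics, and stable periodic orbits, are excluded by \eqref{H1}.

\medskip\noindent
Section \ref{sec:prel} contains the Harnack inequalities and the estimates on long jumps. The relaxation to local equilibria is proved in Section \ref{sec:relax}, and the causality property in Section \ref{sec:causal}. We combine them in Section \ref{sec:proof}, and treat the examples in Section \ref{sec:ex}. The letters $c$ and $C$ stand for positive constants which depend only on the system and on $n^0$.

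\section{Notations and preliminary results}\label{sec:prel}

By the usual invariant rectangle argument, \eqref{S} has a unique bounded solution, and it takes values in a box given by \eqref{H3}. This solution is smooth for $t>0$, and its derivatives in $x$ are bounded for $t\ge1$.

We write $\cL_i=D_i(-\Delta)^{\al_i/2}$. When a single species $i$ is considered, we omit the index in $\al_i$, $\cL_i$, $k_i$ and in the functions introduced below. The notation $f\asymp g$ means $cg\le f\le Cg$. The kernel $\Gamma$ of $e^{-t\cL}$ satisfies (see \cite{BG})
\begin{equation}\label{heat}
\Gamma(t,x)\asymp\min\big(t^{-d/\al},\ t\,|x|^{-d-\al}\big).
\end{equation}
We set $G(x)=(1+|x|)^{-d-\al}$. The following inequalities are of the same nature as those known for the fractional heat equation \cite{BSV}.

\begin{lemma}\label{lem:H}
There is $K\ge\max_i\sup|R_i(n)|$ such that, for all $i$, all $t,t'\ge1$ and all $x,z\in\R^d$,
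\begin{align}
&n_i(1,x)\asymp G(x),\label{init}\\
&|\log n_i(t,x)-\log n_i(t',x)|\le K(1+|t-t'|),\label{time}\\
&n_i(t,z)\le C(1+|x-z|)^{d+\al}\,n_i(t,x),\label{space}\\
&\big(G*n_i(t,\cdot)\big)(x)\le C\,n_i(t,x).\label{conv}
\end{align}
\end{lemma}

\begin{proof}
The function $n_i$ solves a linear equation with the bounded potential $R_i(n)$. By the comparison principle for this equation and \eqref{heat},
$$
n_i(t+\tau,\cdot)\asymp G*n_i(t,\cdot),\qquad\text{for }t\ge0,\ 1\le\tau\le2 .
$$
This gives \eqref{time} when $|t-t'|\le1$, and then in general by iteration. The other inequalities follow from \eqref{H4}, from $G*G\le CG$, and from $G(z-\cdot)\le(1+|x-z|)^{d+\al}G(x-\cdot)$.
\end{proof}

\noindent
For $y\ge0$, let $\oU(y)$ and $\uU(y)$ be the upper and lower limits of
$$
\frac{\log n_i(t,x)}{\log|x|}\qquad\text{as}\quad|x|\to\infty,\quad\frac t{\log|x|}\to y,\quad t\ge1 .
$$
By \eqref{init} and \eqref{time}, these functions are $K$-Lipschitz and equal $-(d+\al)$ at $y=0$. They are nonpositive because $n_i$ is bounded. By compactness, as $|x|\to\infty$,
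\begin{equation}\label{unif}
\uU\Big(\frac t{\log|x|}\Big)-o(1)\le\frac{\log n_i(t,x)}{\log|x|}\le\oU\Big(\frac t{\log|x|}\Big)+o(1),
\end{equation}
uniformly for $t\ge1$ with $t/\log|x|$ bounded. For $t\ge0$ and $\xi>0$ we define
$$
\ou(t,\xi)=\xi\,\oU(t/\xi),\qquad\uu(t,\xi)=\xi\,\uU(t/\xi),\qquad S(t,\xi)=\sup_{\zeta>0}\big[\ou(t,\zeta)-k(\zeta,\xi)\big].
$$
The first two functions are the half-relaxed limits of $\e\log n_{\e,i}$ on $\{\log|x|=\xi\}$. All three are positively homogeneous of degree one, and $K$-Lipschitz in $t$. Since $k(\zeta,\xi)\ge\al\xi$, we have
\begin{equation}\label{Sneg}
S(t,\xi)\le-\al\xi .
\end{equation}
Moreover, from $\max(\zeta,\xi')+\max(\xi',\xi)\ge\max(\zeta,\xi)+\xi'$ we get the strict triangle inequality
\begin{equation}\label{tri}
k(\zeta,\xi')+k(\xi',\xi)\ge k(\zeta,\xi)+\al\xi' .
\end{equation}

\begin{lemma}\label{lem:jump}
(i) For all $t\ge0$ and $\zeta,\xi>0$, we have $\uu(t,\xi)\ge\uu(t,\zeta)-k(\zeta,\xi)$.

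(ii) Let $|x|=e^\ell\to\infty$, $T\ge1$ and $T/\ell\to a\in[0,\infty)$. Then
$$
F(T,x):=\int_{|z-x|>|x|/2}\frac{n_i(T,z)}{|x-z|^{d+\al}}\,dz\ \le\ \exp\big((S(a,1)+o(1))\,\ell\big).
$$
\end{lemma}

\begin{proof}
(i) By homogeneity we take $\xi=1$. Let $|x|=e^\ell\to\infty$ and $T/\ell\to t$. The annulus $e^{\zeta\ell}\le|z|\le2e^{\zeta\ell}$ has volume at least $ce^{d\zeta\ell}$. On this annulus, $G(x-z)\ge ce^{-(d+\al)\max(\zeta,1)\ell}$, and $n_i(T,z)\ge e^{(\uu(t,\zeta)-o(1))\ell}$ by \eqref{unif}. We conclude by \eqref{conv}.

(ii) In the domain of integration, $|x-z|\ge\max(|x|,|z|)/3$. Fix $\delta\in(0,1)$. The region $e^{\delta\ell}\le|z|\le e^{\ell/\delta}$ is covered by $O(\ell)$ dyadic annuli. By \eqref{unif}, the annulus of radius $e^{\zeta\ell}$ contributes at most $\exp\big((\ou(a,\zeta)-k(\zeta,1)+o(1))\ell\big)$, uniformly in $\zeta$. In the ball $|z|<e^{\delta\ell}$ we use \eqref{space} to compare $n_i(T,z)$ with a value on the boundary. This ball contributes at most
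$$
\exp\big((\ou(a,\delta)-k(\delta,1)+(d+\al)\delta+o(1))\,\ell\big).
$$
The region $|z|>e^{\ell/\delta}$ contributes at most $Ce^{-\al\ell/\delta}$. It remains to let $\delta\to0$.
\end{proof}

\section{Relaxation to a local equilibrium}\label{sec:relax}

This is the only section where the sign structure of the interactions is used in the analysis of \eqref{S}. Note that the hypotheses of the next statement concern a single point $x_0$.

\begin{prop}\label{pr:relax}
There is a constant $C_0$ with the following property. For all $\gamma,\eta>0$ there is $\ell_0$ such that, if $\ell\ge\ell_0$, $0\le h\le\ell$, $1\le T_0\le T_1$, $x_0\in\R^d$, $J\subset\{1,\dots,N\}$ and
$$
n_i(T_0,x_0)\ge e^{-h}\quad\text{whenever }p_i^J>0,\qquad\quad n_j(t,x_0)\le e^{-\gamma\ell}\quad\text{for }j\notin J,\ t\in[T_0,T_1],
$$
then
$$
|n(t,x_0)-p^J|\le\eta\qquad\text{for}\quad T_0+C_0\big(h+(\log\ell)^2\big)\le t\le T_1 .
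$$
\end{prop}

\begin{proof}
We write $p=p^J$. Let $\Phi_q(m)=m-q-q\log(m/q)$ for $q>0$, let $\Phi_0(m)=m$, and set
$$
H(t,x)=\sum_{i\in J}\omega_i\,\Phi_{p_i}\big(n_i(t,x)\big)\ge0 .
$$
Let $\al_0=\min_i\al_i$, $\rho=\ell^{2/\al_0}$ and $\Lambda=\log\rho$. We use the probability density
$$
\chi(x)=Z\rho^{-d}\big(1+|x-x_0|^2/\rho^2\big)^{-(d+\al_0)/2},
$$
where $Z$ is a normalizing constant, and we define $E(t)=\int\chi H(t,\cdot)$. This function is continuous on $[1,\infty)$, and $E'$ denotes its upper right derivative.

\medskip\noindent
\textbf{Step 1. (The entropy inequality)} By Lemma \ref{lem:ent} in the appendix,
$$
E'\le C\rho^{-\al_0}E+\int\chi\sum_{i\in J}\omega_i(n_i-p_i)R_i(n).
$$
Let $m$ be obtained from $n$ by setting to zero the components outside $J$. Since $n$ is bounded, $|R(n)-R(m)|\le C\sum_{j\notin J}n_j$. By \eqref{H1}, \eqref{pJ} and \eqref{H2},
$$
\sum_{i\in J}\omega_i(n_i-p_i)R_i(m)\le-\nu|m-p|^2-c\sum_{i\in J,\ p_i=0}n_i\le-c\min(H,1).
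$$
The last inequality holds because $\Phi_q$ is quadratic near $q$ when $q>0$. Hence
\begin{equation}\label{E1}
E'\le C\ell^{-2}E-c\int\chi\min(H,1)+C\sum_{j\notin J}\int\chi\,n_j .
\end{equation}

\noindent
\textbf{Step 2. (The dissipation controls the entropy)} We have $H=-\sum_{i\in J}\omega_ip_i\log n_i+O(1)$. By \eqref{space},
$$
|H(t,x)-H(t,x_0)|\le C\log(2+|x-x_0|).
$$
Integrating against $\chi$ we obtain $|E(t)-H(t,x_0)|\le C\Lambda$. In particular
\begin{equation}\label{E0}
E(T_0)\le C(h+\Lambda),\qquad H(t,x)\le E(t)+C\Lambda+C\log(2+|x-x_0|).
\end{equation}
Let $B$ be the ball of center $x_0$ and radius $\rho^\beta$, with $\beta=1+(d+1)/\al_0$. Then $H\le E+C_1\Lambda$ in $B$, for a constant $C_1$ such that $C_1\Lambda\ge1$, and
$$
\int_{B^c}\chi\le C\rho^{-d-1},\qquad\int_{B^c}\chi H\le C(E+\Lambda)\rho^{-d-1}.
$$
In $B$ we have $\min(H,1)\ge H/(E+C_1\Lambda)$. Therefore
$$
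\int\chi\min(H,1)\ge\frac E{E+C_1\Lambda}-C\rho^{-d-1}.
$$
For $j\notin J$, $t\in[T_0,T_1]$ and $\ell$ large depending on $\gamma$, inequality \eqref{space} also gives
$$
\int\chi\,n_j\le C\rho^{\beta(d+2)}e^{-\gamma\ell}+C\rho^{-d-1}\le C\rho^{-d-1}.
$$
Thus \eqref{E1} becomes
$$
E'\le C\ell^{-2}E-c\,\frac E{E+C_1\Lambda}+C\rho^{-d-1},\qquad\text{on }[T_0,T_1).
$$

\noindent
\textbf{Step 3. (Conclusion)} Let $E_*=\rho^{-d-1/2}$. When $E_*\le E\le\ell^{3/2}$ and $\ell$ is large, the negative term absorbs the other two, so that
$$
(E+C_1\Lambda\log E)'\le-c/2 .
$$
By \eqref{E0}, $E(T_0)<\ell^{3/2}$ for large $\ell$. Consequently $E\le E_*$ after a time at most $C(h+\Lambda^2)$, and this remains true until $T_1$. We have $\chi\ge c\rho^{-d}$ in the unit ball around $x_0$, and $H\ge c|m-p|^2$. At those times we get
$$
\int_{|x-x_0|<1}|m-p|^2\,dx\le C\rho^dE_*=C\rho^{-1/2}.
$$
Since $n$ is uniformly Lipschitz in $x$ and $|n-m|(t,x_0)\le Ne^{-\gamma\ell}$, the result follows.
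\end{proof}

\section{The growth of a species in a known environment}\label{sec:causal}

We say that \emph{$n$ converges to $p$ at the age $y$} if $n(t,x)\to p$ as $|x|\to\infty$ and $t/\log|x|\to y$. In this section we fix $Y>0$ and we assume that, for some bounded Borel function $P$,
\begin{equation}\label{CY}
\text{$n$ converges to $P(y)$ at almost every age $y\in(0,Y)$.}
\end{equation}
Nothing is assumed at larger ages. We fix a species $i$, and we write $s=R_i(P)$, so that $|s|\le K$ almost everywhere in $(0,Y)$.

\begin{lemma}\label{lem:stay}
Let $0\le t<t'\le Y\xi$. Then
\begin{equation}\label{low}
\uu(t',\xi)\ge\uu(t,\xi)+\int_t^{t'}s(\tau/\xi)\,d\tau .
\end{equation}
If moreover $\ou(\tau,\xi)>S(\tau,\xi)$ for all $\tau\in(t,t']$, then
\begin{equation}\label{up}
\ou(t',\xi)\le\ou(t,\xi)+\int_t^{t'}s(\tau/\xi)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we take $\xi=1$. Let $0\le a<b\le Y$, $|x|=e^\ell\to\infty$, $T=\max(1,a\ell)$ and $T'/\ell\to b$. Let $B$ be the closed ball of center $x$ and radius $|x|/2$. We denote by $\sigma_-(\tau)$ and $\sigma_+(\tau)$ the minimum and the maximum of $R_i(n(\tau,\cdot))$ on $B$. On this ball, $\log|z|=\ell+O(1)$. By \eqref{CY} and dominated convergence,
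\begin{equation}\label{sig}
\frac1\ell\int_T^{T'}\sigma_\pm(\tau)\,d\tau\longrightarrow\int_a^bs .
\end{equation}

\noindent
(i) \textbf{The lower bound.} Let $X$ be the stable process generated by $-\cL$, started at $x$. By the Feynman--Kac formula,
$$
n_i(T',x)=\mathbb E\Big[n_i(T,X_{T'-T})\exp\int_0^{T'-T}R_i\big(n(T'-\tau,X_\tau)\big)\,d\tau\Big].
$$
The probability that $X$ leaves $B$ before the time $T'-T$ is at most $C(T'-T)|x|^{-\al}$, which tends to $0$. Hence
$$
n_i(T',x)\ge\frac12\,\min_Bn_i(T,\cdot)\,\exp\int_T^{T'}\sigma_- ,
$$
and \eqref{low} follows from \eqref{unif} and \eqref{sig}.

\medskip\noindent
(ii) \textbf{The upper bound.} We have $\p_tn_i+\cL n_i\le\sigma_+n_i+2K\,\mathbf 1_{B^c}\,n_i$. Duhamel's formula gives
$$
n_i(T',x)\le e^{\int_T^{T'}\sigma_+}\big(e^{-(T'-T)\cL}n_i(T,\cdot)\big)(x)+2K\int_T^{T'}e^{K(T'-\tau)}\big(e^{-(T'-\tau)\cL}[\mathbf 1_{B^c}n_i(\tau,\cdot)]\big)(x)\,d\tau .
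$$
We use $\Gamma(\tau,z)\le C\tau|z|^{-d-\al}$ for the contributions of $B^c$. By \eqref{time}, $F(\tau,x)\le Ce^{K(\tau-T)}F(T,x)$. We obtain
$$
n_i(T',x)\le e^{\int_T^{T'}\sigma_+}\max_Bn_i(T,\cdot)+C(1+T')^2e^{K(T'-T)}F(T,x).
$$
By \eqref{unif}, \eqref{sig} and Lemma \ref{lem:jump}-(ii),
$$
\oU(b)\le\max\Big(\oU(a)+\int_a^bs,\ \ S(a,1)+K(b-a)\Big).
$$
On a compact subinterval of $(t,t']$ we have $\oU-S(\cdot,1)\ge\eta$ for some $\eta>0$. If $a<b$ lie in this subinterval and $b-a<\eta/(2K)$, then $\oU(b)\ge\oU(a)-K(b-a)>S(a,1)+K(b-a)$. Hence $\oU(b)\le\oU(a)+\int_a^bs$. We add these inequalities along a subdivision, and use the continuity of $\oU$ at $t$, to obtain \eqref{up}.
\end{proof}

\noindent
Let $\mathcal C=\{(t,\xi)\ |\ \xi>0,\ 0\le t\le Y\xi\}$. For $(t,\xi)\in\mathcal C$, let $v(t,\xi)$ be the supremum of $\cG_i$ over the lineages of age at most $Y$ which end at $(t,\xi)$. Thus $v(Y,1)=V_i[P](Y)$. We can now prove the causality property.

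\begin{prop}\label{pr:causal}
Assume \eqref{CY}. Then $v\le\uu$ in $\mathcal C$. If $\oU(Y)=0$, then $v=\uu=\ou$ in $\mathcal C$. In particular,
\begin{equation}\label{dich}
\text{either}\quad V_i[P](Y)=\uU(Y)=\oU(Y)=0,\qquad\text{or}\quad V_i[P](Y)\le\oU(Y)<0 .
\end{equation}
\end{prop}

\begin{proof}
We have $\uu(0,\xi_1)=-k(0,\xi_1)$. Applying alternately \eqref{low} and Lemma \ref{lem:jump}-(i) along a lineage, we find $v\le\uu$. By extending the last stay of a lineage, or by adding a final jump, we also see that, in $\mathcal C$ and for $t\le t'$,
\begin{equation}\label{dp}
v(t',\xi)\ge v(t,\xi)+\int_t^{t'}s(\tau/\xi)\,d\tau,\qquad v(t,\xi)\ge v(t,\zeta)-k(\zeta,\xi).
\end{equation}
Set $w=\ou-v\ge0$. We have $\ou\le-(d+\al)\xi+Kt$, and the lineage with $m=1$ gives $v\ge-(d+\al)\xi-Kt$. So there is a smallest constant $M\in[0,2K]$ such that
$$
w(t,\xi)\le Mt\qquad\text{in }\mathcal C .
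$$
We assume that $\oU(Y)=0$ and we prove that $M=0$.

\medskip\noindent
\textbf{Step 1. (The older ages can be ignored)} Let $(\tau,\xi)\in\mathcal C$ with $\tau>0$, and let $\zeta_0=\tau/Y\le\xi$. Then $\ou(\tau,\zeta_0)=0$. For $\zeta<\zeta_0$, since $\ou\le0$,
$$
\ou(\tau,\zeta)-k(\zeta,\xi)\le d\,\zeta_0-(d+\al)\xi=\ou(\tau,\zeta_0)-k(\zeta_0,\xi).
$$
Hence the supremum which defines $S(\tau,\xi)$ can be restricted to $\zeta\ge\tau/Y$.

\medskip\noindent
\textbf{Step 2. (Going back to the last jump)} For $(t,\xi)\in\mathcal C$, let $\theta(t,\xi)$ be the largest $\tau\in[0,t]$ such that $\ou(\tau,\xi)\le S(\tau,\xi)$, or $0$ if there is none. By \eqref{up} and \eqref{dp},
\begin{equation}\label{back}
w(t,\xi)\le w\big(\theta(t,\xi),\xi\big).
\end{equation}
Fix $(t,\xi)\in\mathcal C$ and put $\tau=\theta(t,\xi)$. If $\tau=0$, then $w(t,\xi)=0$. Otherwise let $0<\eta<\al\tau/(2Y)$. By Step 1 there is $\xi'\ge\tau/Y$ such that
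\begin{equation}\label{src}
\ou(\tau,\xi)\le S(\tau,\xi)\le\ou(\tau,\xi')-k(\xi',\xi)+\eta .
\end{equation}
Together with \eqref{dp} and \eqref{back}, this gives $w(t,\xi)\le w(\tau,\xi')+\eta$.

\medskip\noindent
\textbf{Step 3. (Two jumps are separated in time)} For every $\zeta>0$, \eqref{tri} and \eqref{src} yield
$$
\ou(\tau,\zeta)-k(\zeta,\xi')\le S(\tau,\xi)+k(\xi',\xi)-\al\xi'\le\ou(\tau,\xi')+\eta-\al\xi' .
$$
Therefore $(\ou-S)(\tau,\xi')\ge\al\tau/(2Y)$. Since $\ou-S$ is $2K$-Lipschitz in time,
$$
\theta(\tau,\xi')\le(1-\lambda)\tau,\qquad\lambda=\min\Big(1,\frac\al{4KY}\Big).
$$
Applying \eqref{back} at $(\tau,\xi')$, we find $w(\tau,\xi')\le(1-\lambda)M\tau$. We let $\eta\to0$ and obtain $w(t,\xi)\le(1-\lambda)Mt$ in $\mathcal C$. By minimality of $M$, this forces $M=0$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Proposition \ref{pr:alg}}\label{sec:proof}

\subsection{The proof of Theorem \ref{th:main}}

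\textbf{Step 1. (Continuation beyond a given age)} Let $Y\ge0$ and assume \eqref{CY}, which is void when $Y=0$. Let $J=\{i\ |\ V_i[P](Y)\ge0\}$. We claim that there is $\delta>0$ such that
\begin{equation}\label{cont}
\text{$n$ converges to $p^J$ at every age in $(Y,Y+\delta)$.}
\end{equation}
If $Y=0$, then $V_i[P](0)=\oU_i(0)=-(d+\al_i)$ by \eqref{tri}. So $J=\emptyset$, and the claim follows from the continuity of $\oU_i$.

Let $Y>0$. By \eqref{dich}, $\uU_i(Y)=0$ for $i\in J$, and $\oU_j(Y)<0$ for $j\notin J$. By continuity and \eqref{unif}, there are $\gamma>0$ and $\delta\in(0,Y)$ such that, for $\ell=\log|x|$ large,
\begin{equation}\label{out}
n_j(t,x)\le e^{-\gamma\ell},\qquad\text{for }j\notin J\text{ and }(Y-\delta)\ell\le t\le(Y+\delta)\ell .
\end{equation}
Moreover $n_i(Y\ell,x)\ge e^{-h}$ for $i\in J$, with $h=o(\ell)$. Proposition \ref{pr:relax}, with $x_0=x$, $T_0=Y\ell$ and $T_1=(Y+\delta)\ell$, gives \eqref{cont}.

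\medskip\noindent
\textbf{Step 2. (Existence)} Let $\mathcal O$ be the open set of those $y>0$ for which $n$ converges to one and the same vector at all the ages close to $y$. We call this vector $P(y)$. The numbers $Y\ge0$ such that $\mathcal O$ has full measure in $(0,Y)$ form a closed interval containing $0$. By Step 1 this interval has no largest element. Hence $\mathcal O$ has full measure in $(0,\infty)$, and \eqref{CY} holds for every $Y$.

The sets $J(y)$ in \eqref{lim} are now well defined for all $y\ge0$. By \eqref{cont}, $P(y)=p^{J(y)}$ for $y\in\mathcal O$, and we use this formula to extend $P$ to $[0,\infty)$. The extension does not change $V_i[P]$, so $P$ solves \eqref{lim}. By \eqref{cont} again, for every $y$ the function $P$ is constant on some interval $[y,y+\delta)$. Thus $P$ is right-continuous, it vanishes near $0$, and $\Sigma$ is at most countable. Since $P$ takes finitely many values, it is locally constant outside $\Sigma$, and $\Sigma$ is closed. Finally, \eqref{dich} gives $V_i\le0$, and $P_i(y)>0$ implies $i\in J(y)$, hence $V_i(y)=0$.

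\medskip\noindent
\textbf{Step 3. (Uniqueness)} Let $\widetilde P\neq P$ be another right-continuous solution, and let $Y$ be the infimum of the set where they differ. Then $V_i[\widetilde P](Y)=V_i[P](Y)$ for all $i$, so that $\widetilde P(Y)=P(Y)$. Both functions are right-continuous and take finitely many values. They therefore agree on some interval $[Y,Y+\delta)$, a contradiction.

\medskip\noindent
\textbf{Step 4. (The inner region)} We apply Proposition \ref{pr:relax} with $J=\{1,\dots,N\}$, $T_0=1$ and $T_1=\ell=t$. By \eqref{init} we can take $h=C\log(2+|x_0|)$. If $c_0>0$ is small, $|x_0|\le e^{c_0t}$ and $t$ is large, then $h\le\ell$ and $1+C_0(h+(\log t)^2)\le t$. Hence $n(t,x)\to p^*$ uniformly in $\{|x|\le e^{c_0t}\}$. This shows that $P=p^*$ for large $y$, which completes (i). It also proves (ii) for $y=\infty$.

\medskip\noindent
\textbf{Step 5. (The proof of (ii))} The case $y=0$ follows from $\oU_i(0)<0$. Let $Y\in(0,\infty)\setminus\Sigma$ and $J=J(Y)$. Then $P=p^J$ in a neighborhood of $Y$, and \eqref{out} holds. Choose $y'\in\mathcal O\cap(Y-\delta,Y)$ in this neighborhood. Then $n(y'\ell,x)\to p^J$ as $\ell=\log|x|\to\infty$. Proposition \ref{pr:relax} applies with $T_0=y'\ell$, $T_1=(Y+\delta)\ell$ and $h$ bounded. It shows that $n$ converges to $p^J$ at the age $Y$.

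\medskip\noindent
\textbf{Step 6. (The proof of (iii))} If $p_i^*>0$, then $\oU_i(Y)=0$ for all large $Y$. By Proposition \ref{pr:causal}, for given $(t,\xi)$ and all large $Y$, both $\ou_i(t,\xi)$ and $\uu_i(t,\xi)$ are equal to the supremum of $\cG_i$ over the lineages of age at most $Y$ ending at $(t,\xi)$. Every lineage has a finite age, so this is also the supremum over all of them. The convergence follows from \eqref{unif}. \qed

\subsection{The proof of Proposition \ref{pr:alg}}

(i) Let $y'\in(Y,\infty]$ be the first front after $Y$. Then $P=p$ on $[Y,y')$, and $P(y')\ne p$ if $y'$ is finite. Let $y\in(Y,y']$ be finite. If $p_i>0$, then $V_i(Y)=0$ and $R_i(P)=0$ on $(Y,y)$. Extending the last stay of the lineages, we get $V_i(y)\ge0$. Thus $J(y)$ contains the support of $p$. By the uniqueness in \eqref{pJ}, $p^{J(y)}=p$ if and only if $R_i(p)\le0$ for all $i\in J(y)$. This proves (i).

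(ii) Let $\omega_iR_i=\p_i\Psi$. By \eqref{H1}, $\Psi$ is strictly concave, and $p^J$ is its unique maximizer among the vectors of $\R^N_+$ supported in $J$. With the notation above, $p$ is supported in $J(y')$, so that $\Psi(P(y'))>\Psi(p)$. Starting from $Y=0$, the successive values of $P$ are therefore distinct, and there are at most $2^N$ of them. \qed

\section{Proof of the statements in Examples \ref{ex:1}--\ref{ex:3}}\label{sec:ex}

We first give explicit bounds on $V=V_i$ in terms of $s=R_i(P)$.

\begin{lemma}\label{lem:V}
Let $y>0$.

(i) We have
$$
\sup_{0\le a<y}\frac{\int_a^ys-\al}{y-a}\ \le\ \frac{V(y)+d}{y}\ \le\ \sup_{0\le a<b\le y}\frac{\int_a^bs-\al}{b-a}.
$$

(ii) If $s$ is nonnegative and nonincreasing on $(0,y)$, and $\int_0^ys\le d+\al$, then $V(y)=\int_0^ys-(d+\al)$.
\end{lemma}

\begin{proof}
(i) Consider a lineage of age at most $y$ ending at $(y,1)$. Put $a_j=t_{j-1}/\xi_j$ and $b_j=t_j/\xi_j\le y$. We have $k(\xi_{j-1},\xi_j)\ge(d+\al)\xi_j-d\xi_{j-1}$, with equality when $\xi_{j-1}\le\xi_j$. Hence
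$$
\cG_i+d\le\sum_{j=1}^m\xi_j\Big(\int_{a_j}^{b_j}s-\al\Big),\qquad\sum_{j=1}^m\xi_j(b_j-a_j)=y,
$$
and the upper bound follows. For the lower bound with $a>0$, take $\xi_j=(a/y)^{m-j}$ and $t_j=y\xi_j$ for $1\le j\le m$. Then equality holds above, $b_j=y$, and $a_j=a$ for $j\ge2$. We let $m\to\infty$. For $a=0$ take $m=1$.

(ii) Let $W(t,\xi)=\xi\big(\int_0^{t/\xi}s-d-\al\big)$ for $0\le t\le y\xi$. This is the gain of the lineage with $m=1$. By induction on $m$, it is enough to check that $W(t,\xi)\ge W(t,\zeta)-k(\zeta,\xi)$. If $\zeta\le\xi$, this holds because $\xi\int_0^{t/\xi}s$ is nondecreasing in $\xi$, and $k(\zeta,\xi)\ge(d+\al)(\xi-\zeta)$. If $\zeta>\xi$, then $W(t,\zeta)/\zeta\le W(t,\xi)/\xi\le0$, so that $W(t,\zeta)\le W(t,\xi)$.
\end{proof}

\noindent
\textbf{Example \ref{ex:1}.} The condition on the coefficients is equivalent to \eqref{H1}. Before the first front the growth rates are $r_1$ and $r_2$. By Lemma \ref{lem:V}-(ii) and Proposition \ref{pr:alg}, this front is $y_1$, and $J(y_1)=\{1\}$. The growth rate of the second species then drops from $r_2$ to $s\in(0,r_2]$. The same two statements show that the next front is $y_2$, with $J(y_2)=\{1,2\}$.

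\medskip\noindent
\textbf{Example \ref{ex:2}.} Condition \eqref{H1} holds with $\omega_je_j=\omega_{j+1}b_{j+1}$, and \eqref{H3} is clear. Since $s_j>0$, we have $q^j\neq q^{j-1}$, hence $q^j_j>0$. A predator cannot be at equilibrium without its prey, so the support of $q^j$ is $\{1,\dots,j\}$. For any $J$, we have $p^J=q^j$, where $j$ is the largest integer such that $\{1,\dots,j\}\subset J$. The other species of $J$ have negative growth rates, which gives \eqref{H2}.

Suppose that the first $j-1$ fronts are as stated. In the environment $q^{j-1}$, only the species $j$ has a positive growth rate. This rate is $-\mu_j$ before $y_{j-1}$, and $s_j$ from $y_{j-1}$ up to the next front. For $y>y_{j-1}$ up to that front, Lemma \ref{lem:V}-(i) gives
$$
s_j-\frac{\al_j}{y-y_{j-1}}\ \le\ \frac{V_j(y)+d}y\ \le\ \max\Big(0,\ s_j-\frac{\al_j}{y-y_{j-1}}\Big).
$$
The function $s_j-\al_j/(y-y_{j-1})-d/y$ increases from $-\infty$ to $s_j$ on $(y_{j-1},\infty)$. Hence $V_j$ first vanishes at the root $y_j$ of \eqref{chain}. The species of larger index have had negative growth rates so far, so they are not in $J(y_j)$. Thus $P(y_j)=q^j$, and we conclude by induction. Finally, \eqref{chain} gives $s_2(y_2-y_1)<d+\al_2$, which is enough for the last claim.

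\medskip\noindent
\textbf{Example \ref{ex:3}.} The symmetric part of the matrix has diagonal entries $1$ and off-diagonal entries $(a+b)/2\in(0,1)$, so \eqref{H1} holds. When the species $i$ is alone, with density $1$, the species $i+1$ grows at the rate $1-a>0$, and the species $i-1$ at the rate $1-b<0$. Hence $p^{\{i,i+1\}}=p^{\{i+1\}}$, and \eqref{H2} holds.

By Lemma \ref{lem:V}-(ii), the first front is $y_1=d+\al_1$. Since $R_i\le1$, we have $n_i\le e^te^{-t\cL_i}n_i^0\le Cte^tG$ for $t\ge1$. Together with \eqref{low}, this gives
$$
\oU(y_1)=\uU(y_1)=(0,-A,-B),
$$
where the three components are written as a vector. Let $U$ be the solution of $U_i'=R_i(P)$ with this value at $y_1$. As long as $U_i>-\al_i$, inequalities \eqref{low} and \eqref{Sneg} give $\oU_i\ge\uU_i\ge U_i>S_i(\cdot,1)$. Then \eqref{up} gives $\oU_i\le U_i$. So, by \eqref{dich}, $J(y)=\{i\ |\ U_i(y)=0\}$ as long as all the $U_i$ stay above $-\al_1$.

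On $[y_1,y_2]$, $U_2$ rises to $0$ while $U_3$ falls to $-(B+qA)>-\al_1$. The species $2$ then replaces the species $1$. In each later phase, the next species starts from a level $-L$ and reaches $0$ after the time $L/(1-a)$. Meanwhile the species which has just been replaced falls from $0$ to $-qL$. This gives the formula for $y_j$, and all the levels stay above $-\al_1$. Summing the geometric series, with $(1-a)(1-q)=2-a-b$, we obtain $y_\infty$. By continuity $U(y_\infty)=0$. Hence $P(y_\infty)=p^*$, and Proposition \ref{pr:alg}-(i) shows that there is no further front.

\appendix

\section{The localized entropy inequality}

We use the notation of the proof of Proposition \ref{pr:relax}.

\begin{lemma}\label{lem:ent}
For $\rho\ge1$, $q\ge0$, $1\le t<t'$ and every $i$,
$$
\int\chi\,\Phi_q\big(n_i(t',\cdot)\big)-\int\chi\,\Phi_q\big(n_i(t,\cdot)\big)\le\int_t^{t'}\!\!\int\chi\,\Big(C\rho^{-\al_0}\Phi_q(n_i)+(n_i-q)R_i(n)\Big).
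$$
\end{lemma}

\begin{proof}
Let $\chi_1(x)=(1+|x|^2)^{-(d+\al_0)/2}$. We split the singular integral which defines $\cL_i\chi_1(x)$ at the distance $(1+|x|)/2$ from $x$. By Taylor's formula, the inner part is at most $C(1+|x|)^{-d-\al_0-\al_i}$. The outer part is at most $C(1+|x|)^{-d-\al_i}\|\chi_1\|_{L^1}+C\chi_1(x)$. Since $\al_i\ge\al_0$, we get $|\cL_i\chi_1|\le C\chi_1$. By scaling, $|\cL_i\chi|\le C\rho^{-\al_0}\chi$.

For $\eta\in(0,1)$, the function $\phi=\Phi_q(\cdot+\eta)$ is smooth, convex and nonnegative on $[0,\infty)$. Convexity gives $\cL_i\phi(n_i)\le\phi'(n_i)\cL_in_i$, so that
$$
\p_t\phi(n_i)\le-\cL_i\phi(n_i)+n_i\phi'(n_i)R_i(n).
$$
The function $\phi(n_i)$ is bounded together with its derivatives in $x$. We can therefore multiply by $\chi$, integrate, and move $\cL_i$ onto $\chi$. We then let $\eta\to0$. The functions $n_i\phi'(n_i)$ converge boundedly to $n_i-q$. By \eqref{init} and \eqref{time}, $\phi(n_i)\le C(t'+\log(2+|x|))$, which is integrable against $\chi$. The result follows by dominated convergence.
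\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} G.~Barles and B.~Perthame. Exit time problems in optimal control and vanishing viscosity method. {\em SIAM J. Control Optim.}, 26:1133--1148, 1988.

\bibitem{BL} A.~Bensoussan and J.-L. Lions. {\em Impulse control and quasi-variational inequalities}. Gauthier-Villars, 1984.

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. Some theorems on stable processes. {\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{BSV} M.~Bonforte, Y.~Sire, and J.~L. V\'azquez. Optimal existence and uniqueness theory for the fractional heat equation. {\em Nonlinear Anal.}, 153:142--168, 2017.

\bibitem{BGHP} E.~Bouin, J.~Garnier, C.~Henderson, and F.~Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. {\em SIAM J. Math. Anal.}, 50:3365--3394, 2018.

\bibitem{CR} X.~Cabr\'e and J.-M. Roquejoffre. The influence of fractional diffusion in Fisher-KPP equations. {\em Comm. Math. Phys.}, 320:679--722, 2013.

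\bibitem{CMT} N.~Champagnat, S.~M\'el\'eard, and V.~C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. {\em Ann. Appl. Probab.}, 31:1820--1867, 2021.

\bibitem{ChY} H.~Cheng and R.~Yuan. The spreading property for a prey-predator reaction-diffusion system with fractional diffusion. {\em Fract. Calc. Appl. Anal.}, 18:565--579, 2015.

\bibitem{CKS} L.~Coquille, A.~Kraut, and C.~Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. {\em Electron. J. Probab.}, 26, 2021.

\bibitem{CY} A.-C. Coulon and M.~Yangari. Exponential propagation for fractional reaction-diffusion cooperative systems with fast decaying initial conditions. {\em J. Dynam. Differential Equations}, 29:799--815, 2017.

\bibitem{DGM14} A.~Ducrot, T.~Giletti, and H.~Matano. Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations. {\em Trans. Amer. Math. Soc.}, 366:5541--5566, 2014.

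\bibitem{DGM19} A.~Ducrot, T.~Giletti, and H.~Matano. Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type. {\em Calc. Var. Partial Differential Equations}, 58:137, 2019.

\bibitem{DM} R.~Durrett and J.~Mayberry. Traveling waves of selective sweeps. {\em Ann. Appl. Probab.}, 21:699--744, 2011.

\bibitem{GL} L.~Girardin and K.-Y. Lam. Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems. {\em Proc. Lond. Math. Soc.}, 119:1279--1335, 2019.

\bibitem{Goh} B.~S. Goh. Global stability in many-species systems. {\em Amer. Natur.}, 111:135--143, 1977.

\bibitem{HS} M.~Holzer and A.~Scheel. Accelerated fronts in a two-stage invasion process. {\em SIAM J. Math. Anal.}, 46:397--427, 2014.

\bibitem{Je} A.~Jeddi. Probabilistic large deviations approach to obstacle Hamilton-Jacobi equations. Preprint arXiv:2610.24724, 2026.

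\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia. {\em An introduction to variational inequalities and their applications}. Academic Press, 1980.

\bibitem{LLL} Q.~Liu, S.~Liu, and K.-Y. Lam. Stacked invasion waves in a competition-diffusion model with three species. {\em J. Differential Equations}, 271:665--718, 2021.

\bibitem{ML} R.~M. May and W.~J. Leonard. Nonlinear aspects of competition between three species. {\em SIAM J. Appl. Math.}, 29:243--253, 1975.

\bibitem{MM} S.~M\'el\'eard and S.~Mirrahimi. Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity. {\em Comm. Partial Differential Equations}, 40:957--993, 2015.

\bibitem{Mi} S.~Mirrahimi. Singular limits for models of selection and mutations with heavy-tailed mutation distribution. {\em J. Math. Pures Appl.}, 134:179--203, 2020.

\bibitem{SK} N.~Shigesada and K.~Kawasaki. {\em Biological invasions: theory and practice}. Oxford University Press, 1997.

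\bibitem{ST} P.~E. Souganidis and A.~Tarfulea. Front propagation for integro-differential KPP reaction-diffusion equations in periodic media. {\em NoDEA Nonlinear Differential Equations Appl.}, 26:29, 2019.

\bibitem{ZZ} Y.~P. Zhang and A.~Zlato\v s. Optimal estimates on the propagation of reactions with fractional diffusion. {\em Arch. Ration. Mech. Anal.}, 247:93, 2023.

\end{thebibliography}

\end{document}
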